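\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\textup{\textsf{#1}}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\coNP}{\cl{coNP}}
\newcommand{\AM}{\cl{AM}}
\newcommand{\PP}{\cl{PP}}
\newcommand{\SPP}{\cl{SPP}}
\newcommand{\BPP}{\cl{BPP}}
\newcommand{\FP}{\cl{FP}}
\newcommand{\GapP}{\cl{GapP}}
\newcommand{\Null}{\textup{\textsc{NullCone}}}
\newcommand{\MP}{\textup{\textsc{MomentPolytope}}}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
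\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}

\begin{document}

\title[Null cone membership is low for PP]{Null cone and moment polytope membership\\ are low for $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{null cone problem} asks whether the orbit of a given vector under a reductive group has the origin in its closure. It is a noncommutative version of linear programming, and its complexity is open already for three-dimensional tensors.

We prove that over finite fields this problem is in $\SPP$, for all representations of all split connected reductive groups. Over $\qq$, we prove that the null cone problem and membership in the \emph{moment polytope} of a given vector are in $\BPP^{\SPP}$. Hence these problems are low for $\PP$, and they are not $\NP$-hard unless $\NP$ is low for $\PP$. The same bounds hold for computing the $G$-stable rank exactly.

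The proof attaches to a vector an exponentially large tree of linear depth. Using the theory of optimal destabilization of Kempf, Kirwan and Ness, we show that the signed number of its vertices is $0$ for vectors in the null cone, and $1$ for all others.
\end{abstract}

\maketitle

\section*{Foreword}

The two main problems of this paper are not known to be in $\cl{P}$, or even in $\NP\cap\coNP$. We do not prove either inclusion. We address the opposite possibility, that the problems are $\NP$-hard, and we exclude it under the assumption that $\NP$ is not low for~$\PP$. Section~\ref{s:intro} has the statements and the background.

The geometric input is the Unique Child Lemma~\ref{l:child}. It puts classical theorems on unstable vectors in a form that a counting machine can use. We prove it in Section~\ref{s:trees}, in every characteristic. In Section~\ref{s:proof} we prove the main theorem, first over finite fields and then over~$\qq$. Appendix~\ref{app} recalls the definitions of moment polytopes.

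\section{Null cone problem}\label{s:intro}

\subsection{Main result}
Let $G$ be a split connected reductive group over a field~$k$, and let $V$ be a rational representation of~$G$. The \emph{null cone} is the set of $v\in V$ such that $0$ lies in the Zariski closure of the orbit $G(\overline k)\,v$. Equivalently, all homogeneous invariants of positive degree vanish at~$v$. When $k=\qq$, a vector $v$ also has a \emph{moment polytope} $\Delta(v)$. This is a rational convex polytope in the dominant Weyl chamber, and it contains the origin exactly when $v$ is outside the null cone. We study the decision problems
\[
\Null:=\big\{\,0\in^?\overline{G\,v}\,\big\}
\qquad\text{and}\qquad
\MP:=\big\{\,\la\in^?\Delta(v)\,\big\}.
\]
The group, the representation and the field are parts of the input, and the rational point $\la$ is written in binary, see~\S\ref{ss:notation}.

\begin{thm}[Main theorem]\label{t:main}
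\leavevmode
\begin{enumerate}
\item[(i)] Over finite fields, $\Null\in\NP\cap\SPP$.
\item[(ii)] Over $\qq$, both $\Null$ and $\neg\MP$ are in $\AM\cap\BPP^{\SPP}$.
\end{enumerate}
In particular, all these problems are low for $\PP$.
\end{thm}

Here $\SPP$ is the class of languages whose indicator function is in $\GapP$, i.e., is a difference of two $\cl{\#P}$ functions. A language $A$ is \emph{low for} $\PP$ if $\PP^A=\PP$. The theorem is unconditional. The inclusion in $\NP$ is a consequence of Kempf's rationality theorem \cite{Kem78}. The main content is in the bounds $\SPP$ and $\BPP^{\SPP}$, which hold for the complementary problems as well.

\subsection{Null cone of tensors}
The reader may keep in mind the action of $\mathrm{SL}_n\times\mathrm{SL}_n\times\mathrm{SL}_n$ on $k^n\otimes k^n\otimes k^n$. By the Hilbert--Mumford criterion, the problem then reads as follows.

\medskip

\textbf{Input:} an $n\times n\times n$ array $v$ over $k$.

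\textbf{Decide:} there exist $g_1,g_2,g_3\in\mathrm{SL}_n(\overline k)$ and $a,b,c\in\zz^n$, each with zero sum,

\hskip1.55cm such that \ $\big((g_1\otimes g_2\otimes g_3)\,v\big)_{ijl}=0$ \ whenever \ $a_i+b_j+c_l\le 0$.

\medskip\noindent
For fixed bases this is a linear program. With the bases free, it asks for a hidden pattern of zeros. The closely related problem of finding a hidden zero block of maximal size computes the \emph{slice rank}, and is $\NP$-hard \cite{BI+19}. Theorem~\ref{t:main} is new already for this action.

\subsection{Prior work: general results}
The question whether $\Null$ can be solved in polynomial time is posed in \cite{B+19} and \cite{G+20}. In \cite{B+19} it is also asked for $\MP$, with $\NP\cap\coNP$ as an intermediate goal.

One approach is to evaluate invariants. This takes exponential time \cite{BG+18}, and generating invariants can be hard to compute \cite{G+20}. Another approach is to solve the polynomial system given by the Hilbert--Mumford criterion. Over $\qq$, Koiran's theorem \cite{Koi96} then places $\Null$ in $\AM$ assuming the GRH. Since solvability of polynomial systems is $\NP$-hard, this approach alone says nothing against $\NP$-hardness.

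The third approach is analytic. Over $\cc$, the Kempf--Ness theorem turns both problems into geodesically convex optimization \cite{B+18,B+19}. The resulting algorithms solve approximate versions in time polynomial in~$1/\varepsilon$; see \cite{DSW26} for recent results on optimization over moment polytopes. For three-dimensional tensors the exact problems need an exponentially small~$\varepsilon$, and the known methods meet barriers \cite{FR21}. Over finite fields the analytic approach is not available.

To our knowledge, no earlier result places either problem in a class of the Turing model that is expected not to contain~$\NP$.

\subsection{Prior work: special cases}
The null cone problem is known to be solvable in polynomial time for:

\smallskip
$\circ$ \ tori, where it is linear programming,

$\circ$ \ the left-right action on tuples of matrices \cite{GGOW16,IQS18}, and

$\circ$ \ complex tensors of format $n_0\times n\times n$ with $n_0$ fixed \cite{B+19}.
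\smallskip

\noindent
For the moment polytope of the whole representation, i.e., of a generic vector, membership is in $\NP\cap\coNP$ \cite{BCMW17}. That result does not apply to a given vector~$v$.

\subsection{Implications}

\subsubsection{Computational hardness}
The main consequence is the following.

\begin{cor}\label{c:hard}
Suppose that one of the problems in Theorem~\ref{t:main} is $\NP$-hard under randomized Turing reductions. Then $\PP^{\NP}=\PP$, and in particular $\NP^{\NP}\subseteq\PP$.
\end{cor}

Indeed, $\NP$ would then lie in $\BPP^{\SPP}$, which is low for $\PP$, see~\S\ref{ss:counting}. The conclusion fails relative to an oracle \cite{Bei94}. We do not derive a collapse of the polynomial hierarchy. The evidence is of the kind given for graph isomorphism in \cite{KST92,AK06}.

\subsubsection{Exact optimization}
The bounds extend to search problems. We can find Kempf's optimal destabilizing cocharacter over finite fields, and optimize linear functions over $\Delta(v)$ exactly (Theorem~\ref{t:search}).

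\subsubsection{Tensor ranks}
Derksen's $G$-stable rank can be computed exactly with an $\SPP$ oracle (Theorem~\ref{t:rank}). It approximates the slice rank of three-dimensional tensors within a factor $3/2$. Over finite fields, this approximation problem is therefore not $\NP$-hard unless $\NP$ is low for~$\PP$.

\subsection{Notation}\label{ss:notation}
Let $T\subset G$ be a split maximal torus with character lattice~$\zz^r$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the roots, and let $W$ be the Weyl group. We write $\dot w\in G$ for a lift of $w\in W$. The space $E=\qq^r$ carries a rational $W$-invariant inner product. We identify a rational polytope with its set of rational points.

The group $G$ is obtained by base change from a group scheme over $\zz$, with root subgroups $x_\al:\mathbb G_a\to G$. A representation $V=k^m$ is given by the root datum, the inner product, and:

\smallskip
$\circ$ \ the weights $\om_1,\ldots,\om_m\in\zz^r$ of the standard basis, which consists of weight vectors,

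$\circ$ \ for each root $\al$, the matrix $X_\al(t)$ of $x_\al(t)$, with entries in $k[t]$ written densely.
\smallskip

\noindent
In characteristic zero, $X_\al(t)=\exp(te_\al)$ is computed from the action of the Lie algebra. A finite field is given by a prime and an irreducible polynomial.

The inputs may range over any class of representations whose descriptions can be recognized in polynomial time, such as all tensor actions. The algorithms do not depend on the class. The zero vector is in the null cone and has empty moment polytope, so we assume $v\ne0$.

\section{Signed trees}\label{s:trees}

In this section $k$ is a perfect field with algebraic closure~$K$. Unless stated otherwise, we identify groups with their $K$-points.

\subsection{Supports and parabolic subgroups}
Let $y\neq0$ be a vector in a $G$-module. Its \emph{support} $\supp y\subset E$ is the set of weights in which $y$ has a nonzero component. For $\xi\in E$, let
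\[
\Pi(y):=\conv(\supp y),\qquad m(y,\xi):=\min_{\om\in\supp y}\ip{\om}{\xi}.
\]
Let $\ini_\xi y$ be the sum of the components of $y$ at which this minimum is attained.

A \emph{Levi subsystem} is a set $\Psi$ of the form $\Phi\cap E'$, where $E'\subseteq E$ is a linear subspace. Let $L_\Psi\supseteq T$ be the connected reductive subgroup with roots~$\Psi$. Let $N_\Psi$ be the subgroup generated by $x_\al(K)$ for $\al\in\Psi\cap\Phi^-$, and let $N:=N_\Phi$. We fix an order on the roots. Then every $u\in N_\Psi$ is uniquely a product $\prod x_\al(s_\al)$ over $\al\in\Psi\cap\Phi^-$. Let $N_\Psi^\xi$ be the subgroup in which $s_\al=0$ whenever $\ip{\al}{\xi}\ge0$.

Let $P_\xi$ be the parabolic subgroup generated by $T$ and all $x_\al(K)$ with $\ip\al\xi\ge0$. Its Levi factor is $L_{\Phi\cap\xi^\perp}$, and we write $\overline p$ for the Levi component of $p\in P_\xi$. The element $x_\al(t)$ changes a vector of weight $\om$ by vectors of weights $\om+j\al$ with $j\ge 1$. Therefore, for $p\in P_\xi$ and $w\in W$,
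\begin{equation}\label{eq:inv}
m(py,\xi)=m(y,\xi),\qquad \ini_\xi(py)=\overline p\,\ini_\xi y,\qquad m(\dot wy,w\xi)=m(y,\xi).
\end{equation}
We use the following standard facts on the Bruhat decomposition, see e.g.\ \cite[\S14, \S21]{Bor91}. They hold for all $\xi,\eta\in E$, and also with $G$ replaced by~$L_\Psi$.

\begin{enumerate}
\item[(B1)] $G=\bigcup_{w}P_\eta\,\dot w\,N=\bigcup_wP_\eta\,\dot w\,P_\xi$.
\item[(B2)] If $\dot wP_\xi$ meets $N$, then $\dot w\in P_\xi$ and $w\xi=\xi$.
\item[(B3)] Every $u\in N$ is uniquely a product $pu'$ with $p\in N\cap P_\xi$ and $u'\in N^\xi_\Phi$.
\end{enumerate}
Here (B2) expresses the fact that an $N$-orbit in $G/P_\xi$ has only one $T$-fixed point.

\begin{lemma}\label{l:central}
Let $\Psi$ be a Levi subsystem, and let $c\in E$ be orthogonal to~$\Psi$. If $c\in\Pi(uy)$ for all $u\in N_\Psi$, then $c\in\Pi(gy)$ for all $g\in L_\Psi$.
\end{lemma}

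\begin{proof}
Suppose that $c\notin\Pi(gy)$. Then $m(gy,\eta)>\ip c\eta$ for some $\eta\in E$. Write $g=p\dot wu$ by (B1) for $L_\Psi$. The Weyl group of $L_\Psi$ fixes~$c$. By \eqref{eq:inv},
\[
m(uy,w^{-1}\eta)=m(gy,\eta)>\ip c\eta=\ip c{w^{-1}\eta},
\]
and so $c\notin\Pi(uy)$.
\end{proof}

The Hilbert--Mumford criterion \cite[Ch.~2]{MFK94} states that $y$ is in the null cone if and only if $0\notin\Pi(gy)$ for some $g\in G$. By Lemma~\ref{l:central},
\begin{equation}\label{eq:HM}
y\text{ is outside the null cone}\quad\Longleftrightarrow\quad 0\in\Pi(uy)\ \text{ for all }u\in N.
\end{equation}

\subsection{Nodes and children}
A \emph{node} is a triple $a=(\Psi,v,\la)$, where $\Psi$ is a Levi subsystem, $v\in K^m$ is a nonzero vector of the representation, and $\la\in E$ satisfies $\ip\la\al\ge0$ for all $\al\in\Psi\cap\Phi^+$. The node is \emph{semistable} if
\[
\la\in\Pi(uv)\quad\text{for all }u\in N_\Psi.
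\]
By \eqref{eq:HM}, the node $(\Phi,v,0)$ is semistable exactly when $v$ is outside the null cone.

For $u\in N_\Psi$, let $\la+\xi(u)$ be the point of $\Pi(uv)$ nearest to~$\la$. This point is rational. With $\xi=\xi(u)$, let
\[
a_u:=\big(\Psi\cap\xi^\perp,\ \ini_\xi(uv),\ \la+\xi\big).
\]
This is again a node, since $\la$ and $\la+\xi$ have the same inner products with the roots in $\Psi\cap\xi^\perp$. We say that $u$ is \emph{admissible} if
\[
\xi(u)\ne0\qquad\text{and}\qquad u\in N_\Psi^{\xi(u)}.
\]
In this case $a_u$ is called a \emph{child} of~$a$. Children are counted by their labels~$u$. Note that a semistable node has no children.

\begin{lemma}[Unique child lemma]\label{l:child}
Suppose that the node $a=(\Psi,v,\la)$ is not semistable. Then there is exactly one admissible $u\in N_\Psi$ such that $a_u$ is semistable. This $u$ maximizes $|\xi(u)|$ over $N_\Psi$. If $v\in k^m$, then $u\in N_\Psi(k)$.
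\end{lemma}

Suppose now that $k$ is finite and $v\in k^m$. Let $\mathcal T(a)$ be the finite rooted tree obtained from $a$ by repeatedly taking all children with $k$-rational labels. Its size is controlled as follows.

\begin{lemma}\label{l:depth}
Let $a_i=(\Psi_i,v_i,\la_i)$, $0\le i\le j$, be nodes, each a child of the previous one. Then $j\le r$. For $i\ge1$, the point $\la_i$ is the orthogonal projection of $\la_0$ onto the affine span of $\supp v_i$.
\end{lemma}

\begin{proof}
Let $\xi_i:=\la_i-\la_{i-1}\ne0$, and let $A_i:=\la_i+\{\xi_1,\ldots,\xi_i\}^\perp$, so that $A_0=E$. We show by induction that $\supp v_i\subset A_i$, and that $\xi_1,\ldots,\xi_i$ are pairwise orthogonal.

The roots in $\Psi_i$ are orthogonal to $\xi_1,\ldots,\xi_i$. Thus $\supp(uv_i)\subset A_i$ for all $u\in N_{\Psi_i}$. It follows that $\la_{i+1}\in A_i$, i.e., that $\xi_{i+1}$ is orthogonal to $\xi_1,\ldots,\xi_i$. On $\Pi(uv_i)$, the function $\ip{\cdot}{\xi_{i+1}}$ is minimal at the nearest point $\la_{i+1}$. This gives $\supp v_{i+1}\subset A_{i+1}$, and also $\la_{i+1}\in\Pi(v_{i+1})$.

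Orthogonality implies $j\le r$. Finally, $\la_i$ lies in the affine span of $\supp v_i$, this span lies in~$A_i$, and $\la_i-\la_0=\xi_1+\dots+\xi_i$ is orthogonal to~$A_i$.
\end{proof}

\subsection{Prior work: optimal destabilization}
Kempf \cite{Kem78} proved that a vector in the null cone has an essentially unique cocharacter of fastest descent, and that it is defined over any perfect ground field; see also \cite{Hes78}. Kirwan \cite{Kir84} and Ness \cite{Nes84} characterized this cocharacter by semistability of the limit vector for the Levi subgroup. For arbitrary characteristic, see \cite{Tsu08}.

Lemma~\ref{l:child} is these two theorems, applied to a shifted vector and written in Bruhat coordinates. The proof below follows the classical arguments. We include it because the count in Section~\ref{s:proof} needs exact uniqueness of the label~$u$.

\subsection{Prior work: signed recursions}
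Recursions that isolate the semistable locus go back to Harder and Narasimhan \cite{HN75}. The closest construction to ours is by Popov \cite{Pop03}, who determines the strata of the null cone by assigning signs to the vertices of rooted trees. Sepp\"anen and Tsanov \cite{ST16} adapted it to flag varieties.

These trees depend only on weights and roots, and decide whether a stratum is nonempty. Our tree depends on the given vector, and its edges are labeled by rational points of unipotent groups. The use of such a tree as the computation tree of a counting machine appears to be new.

\subsection{Proof of the Unique Child Lemma~\ref{l:child}}\label{ss:proof-child}
Replacing $G$ by $L_\Psi$, we may assume that $\Psi=\Phi$. Then $\la$ is dominant. Choose an integer $\ell\ge1$ with $\ell\la\in\zz^r$. Let $e$ be a lowest weight vector in the irreducible $G$-module of lowest weight $-\ell\la$. It is fixed by~$N$. Hence, for every nonzero $y\in K^m$ and every $u\in N$,
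\begin{equation}\label{eq:shift}
\Pi\big(u\,(y^{\otimes\ell}\otimes e)\big)=\ell\,\big(\Pi(uy)-\la\big).
\end{equation}
Let $z:=v^{\otimes\ell}\otimes e$. For $g\in G$ and $\xi\in E$, let
\[
Q(g):=\tfrac1\ell\,\Pi(gz),\qquad h(g,\xi):=\tfrac1\ell\,m(gz,\xi)-\tfrac12|\xi|^2.
\]
By \eqref{eq:shift}, for $u\in N$ the point of minimal norm in $Q(u)$ is~$\xi(u)$. By \eqref{eq:inv},
\begin{equation}\label{eq:h}
h(p\dot wg,\xi)=h(g,w^{-1}\xi)\qquad\text{for all }p\in P_\xi,\ w\in W.
\end{equation}
If $x$ is the point of minimal norm in $Q(g)$, then
\[
h(g,\xi)\ \le\ \ip x\xi-\tfrac12|\xi|^2\ =\ \tfrac12|x|^2-\tfrac12|\xi-x|^2,
\]
with equality at $\xi=x$. Thus $x$ is the unique maximizer of $h(g,\cdot)$, and the maximum is $\frac12|x|^2$.

Call a pair $(u,\xi)\in N\times E$ \emph{locally optimal} if $\xi$ is the point of minimal norm in $Q(pu)$ for every $p\in P_\xi$.

\smallskip\noindent
\textbf{Claim 1.} \emph{The pair $(u,\xi)$ is locally optimal if and only if $\xi=\xi(u)$ and $a_u$ is semistable.}

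\smallskip
Taking $p=1$ shows that $\xi=\xi(u)$ is necessary, so assume this. Let $\Psi':=\Phi\cap\xi^\perp$, let $v':=\ini_\xi(uv)$, and let
\[
y:=\ini_\xi(uz)=(v')^{\otimes\ell}\otimes e.
\]
We have $m(uz,\xi)=\ell|\xi|^2$. By \eqref{eq:inv}, for $p\in P_\xi$ the polytope $Q(pu)$ lies in the half-space $\ip x\xi\ge|\xi|^2$, and it meets the set $\ip x\xi=|\xi|^2$ in $\frac1\ell\Pi(\overline py)$. Hence $\xi$ is its point of minimal norm if and only if $\ell\xi\in\Pi(\overline py)$.

So $(u,\xi)$ is locally optimal if and only if $\ell\xi\in\Pi(gy)$ for all $g\in L_{\Psi'}$. By Lemma~\ref{l:central}, it suffices to consider $g\in N_{\Psi'}$. For such $g$, equation \eqref{eq:shift} turns the condition into $\la+\xi\in\Pi(gv')$. This is semistability of~$a_u$.

\smallskip\noindent
\textbf{Claim 2.} \emph{Let $(u_1,\xi_1)$ be locally optimal, and let $(u_2,\xi_2)\in N\times E$. Then $h(u_2,\xi_2)\le h(u_1,\xi_1)$. If equality holds, then $\xi_2=\xi_1$ and $u_2u_1^{-1}\in N\cap P_{\xi_1}$.}

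\smallskip
By (B1), write $u_2u_1^{-1}=p_2\dot wp_1$ with $p_i\in P_{\xi_i}$. By \eqref{eq:h} and local optimality,
\[
h(u_2,\xi_2)=h(p_1u_1,w^{-1}\xi_2)\le h(p_1u_1,\xi_1)=h(u_1,\xi_1).
\]
Equality forces $\xi_2=w\xi_1$. In this case $P_{\xi_2}\dot w=\dot wP_{\xi_1}$, so $u_2u_1^{-1}\in N\cap\dot wP_{\xi_1}$. The claim now follows from (B2).

\smallskip\noindent
\textbf{Existence.} There are finitely many possible supports, so some $u_0\in N$ maximizes $|\xi(u_0)|$. Let $\xi:=\xi(u_0)$. It is nonzero because $a$ is not semistable. By (B1) and \eqref{eq:h}, every value of $h$ on $G\times E$ is already taken on $N\times E$. Hence $h(u_0,\xi)=\frac12|\xi|^2$ is the maximum of $h$ on $G\times E$.

For $p\in P_\xi$ we have $h(pu_0,\xi)=h(u_0,\xi)$, so $\xi$ maximizes $h(pu_0,\cdot)$. Thus $(u_0,\xi)$ is locally optimal. By (B3), write $u_0=pu$ with $p\in N\cap P_\xi$ and $u\in N_\Phi^\xi$. Since $P_\xi u=P_\xi u_0$, the pair $(u,\xi)$ is also locally optimal. By Claim~1, we have $\xi(u)=\xi$ and $a_u$ is semistable. In particular, $u$ is admissible and maximizes $|\xi(u)|$.

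\smallskip\noindent
\textbf{Uniqueness.} Let $u_1,u_2$ be admissible, with semistable children. By Claim~1, both pairs $(u_i,\xi(u_i))$ are locally optimal. Applying Claim~2 in both directions, we get $\xi(u_1)=\xi(u_2)=:\xi$ and $u_2\in(N\cap P_\xi)\,u_1$. Both elements lie in $N^\xi_\Phi$, so $u_1=u_2$ by (B3).

\smallskip\noindent
\textbf{Rationality.} Suppose that $v\in k^m$. The Galois group of $K/k$ acts on the coordinates $s_\al$ of~$u$. This action preserves supports, and hence it preserves admissibility and semistability of children. It therefore fixes the unique $u$ found above. Since $k$ is perfect, $u\in N(k)$. \qed

\section{Proof of the main theorem}\label{s:proof}

\subsection{Counting classes}\label{ss:counting}
The \emph{gap} of a nondeterministic machine is the number of its accepting paths minus the number of its rejecting paths. The class $\GapP$ consists of the gaps of polynomial time machines, and it is closed under subtraction. The class $\SPP$ is low for $\PP$ \cite{FFK94}. So is $\BPP$, relative to every oracle \cite{KSTT92}. Thus
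\[
\PP^{\BPP^{\SPP}}=\PP^{\SPP}=\PP,
\]
and the last sentence of Theorem~\ref{t:main} follows from (i) and (ii).

Part (i) rests on the following lemma.

\begin{lemma}[Main lemma]\label{l:main}
Let $k$ be finite, and let $a=(\Psi,v,\la)$ be a node with $v\in k^m$. Then
\begin{equation}\label{eq:signed}
f(a):=\sum_{b\in\mathcal T(a)}(-1)^{\mathrm{depth}(b)}\ =\
\begin{cases}1&\text{if $a$ is semistable,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The function $f$ is in $\GapP$. When $a$ is not semistable, the element $u$ of Lemma~\ref{l:child} can be computed in $\FP^{\SPP}$.
\end{lemma}

\subsection{Proof of Main Lemma~\ref{l:main}}
By the definition of the tree,
\begin{equation}\label{eq:rec}
f(a)=1-\sum_u f(a_u),
\end{equation}
where the sum is over admissible $u\in N_\Psi(k)$. We use induction on the height of $\mathcal T(a)$. If $a$ is semistable, the sum is empty. Otherwise, by induction and Lemma~\ref{l:child}, one term of the sum is $1$ and all others are~$0$. This proves \eqref{eq:signed}.

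Consider a machine which starts at $a$ and, at every node, branches in two ways.

\smallskip
$\circ$ \ It stops. It accepts if the current depth is even, and rejects if it is odd.

$\circ$ \ It guesses the coordinates $s_\al\in k$ of a label $u$. If $u$ is admissible, it moves to the child. If not, or if the guess encodes no label, it ends with one accepting and one rejecting path.
\smallskip

\noindent
The gap of this machine is~$f(a)$.

It remains to bound the length of its paths. The vector $uv$ is computed by at most $|\Phi|$ matrix multiplications over~$k$. The nearest point of $\Pi(uv)$ is computed exactly in polynomial time, by convex quadratic programming \cite{KTK80}. Admissibility is the condition that $\xi(u)\neq0$ and that certain $s_\al$ vanish. By Lemma~\ref{l:depth}, there are at most $r$ steps. By the same lemma, each point $\la_i$ with $i\ge1$ is the projection of $\la_0$ onto an affine span of weights. Its bit size is thus polynomial in the size of the original input, independently of~$i$. Hence $f\in\GapP$.

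Finally, let $f_j(a)$ be the sum of $f(a_u)$ over admissible $u\in N_\Psi(k)$ whose $j$-th bit is~$1$. The same machine, with a restricted first step, shows that $f_j\in\GapP$. By Lemma~\ref{l:child}, the value $f_j(a)$ is $0$ for semistable~$a$, and is the $j$-th bit of the required $u$ otherwise. So each bit is given by one query to a language in~$\SPP$. \qed

\smallskip
\begin{proof}[Proof of Theorem~\ref{t:main}\,(i)]
By \eqref{eq:HM}, the indicator function of $\Null$ is $1-f(\Phi,v,0)$, which is in $\GapP$. By Lemma~\ref{l:child}, a vector $v$ in the null cone has a witness $u\in N(k)$ with $0\notin\Pi(uv)$. This can be checked by linear programming.
\end{proof}

\begin{rem}
The recursion \eqref{eq:rec} describes a game in which a winning move, if there is one, is unique. Thus $\Null$ over finite fields lies in the unambiguous alternation class $\cl{UAP}\subseteq\SPP$ of \cite{NR98}. The game can last up to $r$ rounds, and we do not know how to shorten it. This is where the argument stops short of $\coNP$.
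\end{rem}

\subsection{Shifting trick}
For a nonzero vector $v$ over any field, let
\[
\Delta_N(v):=\{\la\in E\text{ dominant}\}\ \cap\ \bigcap_{u\in N}\Pi(uv),
\]
where $u$ ranges over the algebraic closure. This is a rational polytope. It consists of the dominant $\la$ for which the node $(\Phi,v,\la)$ is semistable. We use the following standard description of~$\Delta(v)$, see Appendix~\ref{app}.

\begin{lemma}[Shifting trick \cite{Nes84,Bri87,B+19}]\label{l:shift}
Let $k=\cc$, let $\la\in E$ be dominant, and let $\ell$ and $e$ be as in \S\ref{ss:proof-child}. Then $\la\in\Delta(v)$ if and only if $(gv)^{\otimes\ell}\otimes e$ is outside the null cone for some $g\in G$.
\end{lemma}

By \eqref{eq:HM} and \eqref{eq:shift}, the condition on $g$ says that $\la\in\Delta_N(gv)$. This is Franz's description of moment polytopes by supports \cite{Fra02}.

\subsection{Reduction modulo a prime}
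Let the input be defined over~$\qq$. Let $D$ be the product of the denominators of all coefficients in $v$ and in the matrices~$X_\al(t)$. Let $n:=|\Phi^+|$, and let
\[
g(t):=\prod_{\al\in\Phi^+}X_\al(t_\al),\qquad\text{where }t=(t_\al)_{\al\in\Phi^+}.
\]
The idea of working modulo a random prime is as in \cite{Koi96}. We need no hypothesis on the distribution of primes, because Lemma~\ref{l:child} supplies the rational points.

\begin{lemma}\label{l:modp}
There is a randomized polynomial time algorithm which outputs a prime $p\nmid D$ and a point $\tau\in\ff_p^n$ with the following properties. The weights $\om_j$ and the matrices $X_\al(t)\bmod p$ describe a representation of $G$ over~$\ff_p$. With probability at least $2/3$, the vector $v_p:=g(\tau)\,v\in\ff_p^m$ is nonzero and satisfies
\[
\Delta_N(v_p)=\Delta(v).
\]
\end{lemma}

\begin{proof}
\emph{The representation.} Let $p\nmid D$. On the big cell of~$G$, the representation is a product of matrices $X_\al$ and of a diagonal matrix of characters. Hence its entries are defined over $\zz_{(p)}$ there. Write an entry as $p^{-j}\varphi$, with $\varphi\in\zz_{(p)}[G]$ and $j\ge0$ minimal. If $j>0$, then $\varphi\bmod p$ vanishes on the big cell of $G_{\ff_p}$. This cell is dense and $G_{\ff_p}$ is reduced, so $p$ divides $\varphi$, a contradiction. Thus the representation is defined over $\zz_{(p)}$, and can be reduced modulo~$p$.

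\smallskip
\emph{Supports do not depend on the field.} Let
\[
(F_1,\ldots,F_m):=D^{2n+1}\Big(\prod_{\al\in\Phi^-}X_\al(s_\al)\Big)\,g(t)\,v\ \in\ \zz[s,t]^m.
\]
The degrees of the $F_j$ are at most some $\delta\ge3$ which is polynomial in the input size. Their coefficients have polynomial bit size. For $J\subseteq\{1,\ldots,m\}$, a field $k'$ and a point $\tau\in (k')^n$, consider the system
\begin{equation}\label{eq:sys}
F_j(s,\tau)=0\quad\text{for all }j\in J,
\end{equation}
in the $n$ unknowns~$s$. We use Koll\'ar's effective Nullstellensatz \cite{Kol88}, which is valid in every characteristic. It implies that \eqref{eq:sys} has no solution over $\overline{k'}$ if and only if $1$ is a linear combination of the polynomials $s^\beta F_j(s,\tau)$, with $j\in J$ and $|\beta|\le2\delta^n$.

Let $M_J(t)$ be the matrix over $\zz[t]$ whose columns are the coefficient vectors of the polynomials $s^\beta F_j(s,t)$. Let $M'_J(t)$ be the same matrix with one more column, for the polynomial~$1$. Then \eqref{eq:sys} is solvable if and only if $M_J(\tau)$ and $M'_J(\tau)$ have different ranks.

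In each of these $2^{m+1}$ matrices choose a nonzero minor of maximal order, the empty minor being~$1$. Let $R\in\zz[t]$ be $D$ times the product of the chosen minors. The matrices have singly exponential size. Hence there is a computable bound $B\ge10$, polynomial in the input size, such that $\deg R\le2^B$ and all coefficients of $R$ have at most $2^B$ bits.

Suppose that $R(\tau)\ne0$ in $k'$. Then all matrices $M_J(\tau)$ and $M'_J(\tau)$ have the same ranks as over $\qq(t)$. So the family $\mathcal J$ of sets $J$ for which \eqref{eq:sys} is solvable does not depend on $k'$ or~$\tau$. The full set $\{1,\ldots,m\}$ is not in $\mathcal J$, as we see by taking $k'=\cc$. Thus $g(\tau)v\ne0$, and
\begin{equation}\label{eq:star}
\Delta_N\big(g(\tau)v\big)=\Delta^*:=\{\la\text{ dominant}\}\ \cap\ \bigcap_{J\in\mathcal J}\conv\{\om_j: j\notin J\}.
\end{equation}

\emph{Comparison with $\Delta(v)$.} Take $k'=\cc$. Lemma~\ref{l:shift} and \eqref{eq:star} give $\Delta^*\subseteq\Delta(v)$. Conversely, let $\la\in\Delta(v)$. The set $O$ of all $g\in G$ such that $(gv)^{\otimes\ell}\otimes e$ is outside the null cone is nonempty and Zariski open. It is stable under left multiplication by~$TN$, since $e$ is an eigenvector of this group. The set $O$ meets the big cell, so it contains $g(\tau)$ for all $\tau$ in a nonempty open subset of~$\cc^n$. Choosing such a $\tau$ with $R(\tau)\ne0$, we get $\la\in\Delta^*$. Hence $\Delta^*=\Delta(v)$.

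\smallskip
\emph{The algorithm.} Choose a random prime $p\nmid D$ between $2^{3B}$ and $2^{3B+1}$, and a uniform point $\tau\in\ff_p^n$. A fixed nonzero coefficient of $R$ is a multiple of $D$ and has at most $2^B$ prime divisors. The interval contains at least $2^{2B}$ primes. So $R\not\equiv0\bmod p$ with probability at least $1-2^{-B}$. In this case $R(\tau)\ne0$ with probability at least $1-2^{-2B}$, by the Schwartz--Zippel lemma. Rejection sampling finds $p$ in polynomial time, except with negligible probability; on failure, output the least prime not dividing~$D$. Now apply \eqref{eq:star} with $k'=\ff_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,(ii)]
Since $v$ is in the null cone if and only if $0\notin\Delta(v)$, it suffices to consider $\MP$. We may assume that $\la$ is dominant. Compute $p$ and $v_p$ by Lemma~\ref{l:modp}, answering arbitrarily if $v_p=0$. With probability at least $2/3$, we have $\la\in\Delta(v)$ if and only if the node $(\Phi,v_p,\la)$ is semistable.

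By Main Lemma~\ref{l:main}, the last condition is one query to a language in~$\SPP$. The query includes the rational input and the prime, so its validity can be checked in polynomial time. This gives $\BPP^{\SPP}$.

For the $\AM$ protocol, Arthur sends the random bits that determine $p$ and~$\tau$. Merlin replies with $u\in N(\ff_p)$, and Arthur checks that $\la\notin\Pi(uv_p)$. By Lemma~\ref{l:child}, such a $u$ exists exactly when the node is not semistable.
\end{proof}

\subsection{Further applications}

\begin{thm}\label{t:search}
Over finite fields, an optimal destabilizing cocharacter of a vector in the null cone can be computed in $\FP^{\SPP}$. Over $\qq$, a given rational linear function can be maximized over $\Delta(v)$ exactly, in randomized polynomial time with an $\SPP$ oracle.
\end{thm}

\begin{proof}
For the first statement, compute the element $u$ of Lemma~\ref{l:child} for the node $(\Phi,v,0)$, and then compute $\xi=\xi(u)$. We saw in \S\ref{ss:proof-child} that $(u,\xi)$ maximizes $m(gv,\eta)-\frac12|\eta|^2$ over $G\times E$. By scaling~$\eta$, it also maximizes $m(gv,\eta)/|\eta|$. A positive multiple of $\ip{\cdot}{\xi}$ is a cocharacter $\chi$ of~$T$, and $u^{-1}\chi u$ is optimal in the sense of \cite{Kem78}.

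For the second statement, use Lemma~\ref{l:modp} to replace $\Delta(v)$ by $\Delta_N(v_p)$. This polytope is an intersection of the dominant chamber with convex hulls of sets of weights. It is therefore defined by inequalities of polynomial bit size.

We describe a separation oracle for it. A point $\la$ which is not dominant is separated by a root. For dominant~$\la$, Main Lemma~\ref{l:main} either confirms membership or returns an element~$u$ with $\xi=\xi(u)\neq 0$. In the second case, the inequality $\ip{x-\la}{\xi}\ge|\xi|^2$ holds on $\Pi(uv_p)\supseteq\Delta_N(v_p)$, and fails at $x=\la$. The equivalence of strong separation and strong optimization \cite[Thm~6.4.9]{GLS88} completes the proof.
\end{proof}

Now let $A\in k^{n_1}\otimes\cdots\otimes k^{n_d}$ be a nonzero tensor, given by the list of its entries, with $d\ge2$. Let $G=\prod\mathrm{GL}_{n_i}$ and $r=\sum n_i$. The weights are the $0/1$ vectors in $\zz^r$ with one nonzero entry in each of the $d$ blocks. By \cite[\S2.1--2.2]{Der20}, the \emph{$G$-stable rank} of $A$ is
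\begin{equation}\label{eq:rank}
\rk^G(A)=\min_{g\in G(\overline k)}\ \min\Big\{\textstyle\sum_j x_j\ :\ x\ge0,\ \ \ip x\om\ge1\text{ for all }\om\in\supp(gA)\Big\}.
\end{equation}
Derksen also proved that $\frac2d\srk(A)\le\rk^G(A)\le\srk(A)$, where $\srk$ is the slice rank.

\begin{thm}\label{t:rank}
The $G$-stable rank can be computed exactly in $\FP^{\SPP}$ over finite fields, and in randomized polynomial time with an $\SPP$ oracle over~$\qq$. Within the same bounds, the slice rank can be approximated within a factor~$d/2$.
\end{thm}

\begin{proof}
Let $\mathbf1=(1,\ldots,1)\in\zz^r$. By linear programming duality, $\rk^G(A)\ge\rho\ge0$ if and only if for every $g$ there are $y_\om\ge0$ and $\sigma\in\qq^r_{\ge0}$ such that
\begin{equation}\label{eq:dual}
\sum_{\om\in\supp(gA)}y_\om=\rho\qquad\text{and}\qquad\sum_{\om\in\supp(gA)}y_\om\,\om+\sigma=\mathbf1.
\end{equation}
Summing the coordinates gives $\sum_j\sigma_j=r-d\rho$. In particular, $\rk^G(A)\le r/d$.

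Let $G\times\mathbb G_m$ act on $v:=(A,I_{n_1},\ldots,I_{n_d})$, where $G$ acts on the identity matrices by left multiplication and $\mathbb G_m$ scales~$A$. An invertible matrix has no zero row. Thus the support of $(g,t)\,v$ consists of the weights $(\om,1)$ for $\om\in\supp(gA)$, and of the weights $(\epsilon_j,0)$ for all standard basis vectors $\epsilon_j\in\zz^r$. For $0\le\rho\le r/d$, it follows that \eqref{eq:dual} is solvable exactly when the convex hull of this support contains
\[
\la_\rho:=\frac{(\mathbf1,\rho)}{r-(d-1)\rho}\,.
\]
This point is orthogonal to all roots. By Lemma~\ref{l:central}, we have $\rk^G(A)\ge\rho$ if and only if the node $(\Phi,v,\la_\rho)$ is semistable.

Over a finite field, Main Lemma~\ref{l:main} decides this condition. Over $\qq$, the condition is invariant under the group, so it is equivalent to $\la_\rho\in\Delta(v)$, and we first apply Lemma~\ref{l:modp}. By \eqref{eq:rank} and Cramer's rule, $\rk^G(A)$ is a rational number with denominator at most~$r!$. Binary search on $\rho$, followed by continued fractions, determines it with polynomially many queries.
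\end{proof}

\appendix

\section{Moment polytopes}\label{app}
Here $k=\cc$. The two definitions below agree on rational points, by the theorem of Mumford in the appendix to \cite{Nes84}; see also \cite{Bri87}.

\subsection{Analytic definition}
Fix a maximal compact subgroup of $G$ and an invariant Hermitian norm on~$V$. The \emph{moment map} sends $y\ne0$ to the gradient of $\log\|gy\|$ at $g=1$. This gradient is conjugate to a unique dominant point, and $\Delta(v)$ is the closure of the set of these points for $y\in Gv$. For tensors, $\Delta(v)$ records the spectra of the one-body marginals on the projective orbit closure.

\subsection{Algebraic definition}
Let $\mathcal R=\bigoplus_j\mathcal R_j$ be the homogeneous coordinate ring of the closure of $G[v]$ in $\mathbb P(V)$. Let $V_\mu$ be the irreducible module of highest weight~$\mu$. A dominant $\la\in E$ lies in $\Delta(v)$ if and only if $V_{j\la}^*$ occurs in $\mathcal R_j$ for some $j\ge1$ with $j\la\in\zz^r$.

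The set of such $j$ is closed under taking multiples. The orbit $G[e]$ has homogeneous coordinate ring $\bigoplus_jV_{j\ell\la}$. So the condition says that $\bigoplus_j\mathcal R_{j\ell}\otimes V_{j\ell\la}$ has a nonzero invariant of positive degree. Such an invariant is nonzero at some pair $(gv,e)$, and this is the content of Lemma~\ref{l:shift}.

\begin{thebibliography}{GGOW16}

\bibitem[AK06]{AK06} V.~Arvind and P.~P.~Kurur, Graph isomorphism is in SPP, \emph{Inform. and Comput.} \textbf{204} (2006), 835--852.

\bibitem[Bei94]{Bei94} R.~Beigel, Perceptrons, PP, and the polynomial hierarchy, \emph{Comput. Complexity} \textbf{4} (1994), 339--349.

\bibitem[BI+19]{BI+19} M.~Bl\"aser, C.~Ikenmeyer, V.~Lysikov, A.~Pandey and F.-O.~Schreyer, Variety membership testing, algebraic natural proofs, and geometric complexity theory, arXiv:1911.02534.

\bibitem[Bor91]{Bor91} A.~Borel, \emph{Linear algebraic groups}, second ed., Springer, 1991.

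\bibitem[Bri87]{Bri87} M.~Brion, Sur l'image de l'application moment, in \emph{Lecture Notes in Math.} \textbf{1296}, Springer, 1987, 177--192.

\bibitem[BCMW17]{BCMW17} P.~B\"urgisser, M.~Christandl, K.~D.~Mulmuley and M.~Walter, Membership in moment polytopes is in NP and coNP, \emph{SIAM J. Comput.} \textbf{46} (2017), 972--991.

\bibitem[B+18]{B+18} P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter and A.~Wigderson, Efficient algorithms for tensor scaling, quantum marginals, and moment polytopes, in \emph{Proc. FOCS} (2018), 883--897.

\bibitem[B+19]{B+19} P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter and A.~Wigderson, Towards a theory of non-commutative optimization, in \emph{Proc. FOCS} (2019); arXiv:1910.12375.

\bibitem[BG+18]{BG+18} P.~B\"urgisser, A.~Garg, R.~Oliveira, M.~Walter and A.~Wigderson, Alternating minimization, scaling algorithms, and the null-cone problem from invariant theory, in \emph{Proc. ITCS} (2018); arXiv:1711.08039.

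\bibitem[Der20]{Der20} H.~Derksen, The $G$-stable rank for tensors, arXiv:2002.08435.

\bibitem[DSW26]{DSW26} M.~L.~Do\u{g}an, K.~Sakabe and M.~Walter, Convex optimization on moment polytopes: Hadamard mirror descent and efficient algorithms for quantum functionals and other tensor parameters, arXiv:2609.06633.

\bibitem[FFK94]{FFK94} S.~Fenner, L.~Fortnow and S.~Kurtz, Gap-definable counting classes, \emph{J. Comput. System Sci.} \textbf{48} (1994), 116--148.

\bibitem[FR21]{FR21} C.~Franks and P.~Reichenbach, Barriers for recent methods in geodesic optimization, in \emph{Proc. CCC} (2021).

\bibitem[Fra02]{Fra02} M.~Franz, Moment polytopes of projective $G$-varieties and tensor products of symmetric group representations, \emph{J. Lie Theory} \textbf{12} (2002), 539--549.

\bibitem[GGOW16]{GGOW16} A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson, A deterministic polynomial time algorithm for non-commutative rational identity testing, in \emph{Proc. FOCS} (2016).

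\bibitem[G+20]{G+20} A.~Garg, C.~Ikenmeyer, V.~Makam, R.~Oliveira, M.~Walter and A.~Wigderson, Search problems in algebraic complexity, GCT, and hardness of generators for invariant rings, in \emph{Proc. CCC} (2020); arXiv:1910.01251.

\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, \emph{Geometric algorithms and combinatorial optimization}, Springer, 1988.

\bibitem[HN75]{HN75} G.~Harder and M.~S.~Narasimhan, On the cohomology groups of moduli spaces of vector bundles on curves, \emph{Math. Ann.} \textbf{212} (1975), 215--248.

\bibitem[Hes78]{Hes78} W.~H.~Hesselink, Uniform instability in reductive groups, \emph{J. Reine Angew. Math.} \textbf{303/304} (1978), 74--96.

\bibitem[IQS18]{IQS18} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam, Constructive non-commutative rank computation is in deterministic polynomial time, \emph{Comput. Complexity} \textbf{27} (2018), 561--593.

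\bibitem[Kem78]{Kem78} G.~R.~Kempf, Instability in invariant theory, \emph{Ann. of Math.} \textbf{108} (1978), 299--316.

\bibitem[Kir84]{Kir84} F.~C.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.

\bibitem[KSTT92]{KSTT92} J.~K\"obler, U.~Sch\"oning, S.~Toda and J.~Tor\'an, Turing machines with few accepting computations and low sets for PP, \emph{J. Comput. System Sci.} \textbf{44} (1992), 272--286.

\bibitem[KST92]{KST92} J.~K\"obler, U.~Sch\"oning and J.~Tor\'an, Graph isomorphism is low for PP, \emph{Comput. Complexity} \textbf{2} (1992), 301--330.

\bibitem[Koi96]{Koi96} P.~Koiran, Hilbert's Nullstellensatz is in the polynomial hierarchy, \emph{J. Complexity} \textbf{12} (1996), 273--286.

\bibitem[Kol88]{Kol88} J.~Koll\'ar, Sharp effective Nullstellensatz, \emph{J. Amer. Math. Soc.} \textbf{1} (1988), 963--975.

\bibitem[KTK80]{KTK80} M.~K.~Kozlov, S.~P.~Tarasov and L.~G.~Khachiyan, The polynomial solvability of convex quadratic programming, \emph{USSR Comput. Math. Math. Phys.} \textbf{20} (1980), 223--228.

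\bibitem[MFK94]{MFK94} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third ed., Springer, 1994.

\bibitem[Nes84]{Nes84} L.~Ness, A stratification of the null cone via the moment map (with an appendix by D.~Mumford), \emph{Amer. J. Math.} \textbf{106} (1984), 1281--1329.

\bibitem[NR98]{NR98} R.~Niedermeier and P.~Rossmanith, Unambiguous computations and locally definable acceptance types, \emph{Theoret. Comput. Sci.} \textbf{194} (1998), 137--161.

\bibitem[Pop03]{Pop03} V.~L.~Popov, The cone of Hilbert nullforms, \emph{Proc. Steklov Inst. Math.} \textbf{241} (2003); arXiv:1009.6107.

\bibitem[ST16]{ST16} H.~Sepp\"anen and V.~V.~Tsanov, Unstable loci in flag varieties and variation of quotients, arXiv:1607.04231.

\bibitem[Tsu08]{Tsu08} T.~Tsujii, A simple proof of Pommerening--Premet theorem, \emph{J. Algebra} \textbf{320} (2008), 2196--2208.

\end{thebibliography}

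\end{document}
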